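# Classification of higher genus surfaces in $S^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We decide isotopy for three classes of closed surfaces in the 3-sphere: surfaces with any number of components of genus at most two, genus-three surfaces outside one explicit family, and a large class of surfaces of arbitrary genus. For all closed surfaces, we construct a computable invariant which determines the isotopy class up to finitely many possibilities. Consequently, every fixed surface can be recognised algorithmically.

## 1 Introduction

### 1.1 The classification problem

Closed surfaces in $S^3$ are easy to list with repetitions, so classifying them amounts to deciding whether two given surfaces are isotopic. For tori, this is the knot equivalence problem, solved by Haken, Hemion and Matveev [Ma]. Baroni [Ba] solved it for connected surfaces of genus two, and we know of no algorithm beyond that case. Our first result goes further in three directions.

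**Theorem 1.1.** *There is an algorithm to decide whether two closed surfaces $S,S'\subset S^3$ are isotopic, provided that $S$ satisfies one of the following conditions.*

1. *Every component of $S$ has genus at most two.*
2. *$S$ is connected, of any genus, and bounds a boundary irreducible region $X$ with the following property: each component of the horizontal boundary of each $I$-bundle in the JSJ decomposition of $X$ has Euler characteristic at least $-3$.*
3. *$S$ is connected of genus three, and does not bound a boundary irreducible region whose JSJ decomposition contains a twisted $I$-bundle over a surface of Euler characteristic $-2$.*

Our second result has no hypotheses.

**Theorem 1.2.** *There is a computable isotopy invariant of closed surfaces in $S^3$, with values in $\mathbb N$, which takes each value on only finitely many isotopy classes.*

**Corollary 1.3.** *For every closed surface $S_0\subset S^3$, there exists an algorithm to decide whether a given surface is isotopic to $S_0$.*

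We do not obtain the statement one would most like, namely a single algorithm for all pairs of surfaces: the algorithm of Corollary 1.3 depends on a finite list which we cannot compute from $S_0$. The main missing ingredient is a way to tell Heegaard surfaces apart. This has been done for closed non-Haken hyperbolic manifolds [CGK] (see also [Jn]), but we would need it for toroidal manifolds, for surfaces with boundary, and for one-sided surfaces.

We use the effective JSJ theory of [Ba], and its idea of simplifying a surface along canonical discs. We do not use its main theorem or its equations in free groups; a theorem of McCullough [Mc] takes the place of the latter.

Section 2 proves a finiteness theorem for Heegaard surfaces. Section 3 describes moves which simplify a surface while keeping track of the information lost. Section 4 assembles them into algorithms. Theorem 1.1 needs only Lemma 2.6 from Section 2.

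### 1.2 Notation

**Manifolds.** We work in the PL category. All 3-manifolds are compact and oriented and, with one auxiliary exception, lie in $S^3$. Their homeomorphisms preserve orientation. Two surfaces in $W$ are *$\partial$-equivalent* if they are related by a homeomorphism of $W$ fixing $\partial W$ pointwise.

**Surfaces.** Surfaces are compact and properly embedded, and may be disconnected or one-sided. We write $N(S)$ for a regular neighbourhood of $S$, and $W|S$ for $W$ cut along $S$. The *sides* of $S$ are the components of the frontier of $N(S)$. A *compression disc* meets $S$ exactly in its boundary, which does not bound a disc in $S$. It is *peripheral* if its boundary is parallel to a component of $\partial S$. A surface without compression discs is *incompressible*.

**Compression bodies.** A *compression body* $C$ is obtained from $F\times I$, with $F$ connected, by attaching 2-handles and 3-handles on the side $F\times\{0\}$. We set $\partial_+C=F\times\{1\}$, and let $\partial_-C$ be the rest of the boundary outside $\partial F\times I$. We allow spheres in $\partial_-C$. A connected surface $K\subset W$ is a *Heegaard surface* if $W|K$ consists of compression bodies whose positive boundaries are the one or two sides of $K$.

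**Summands.** A connected $W\subset S^3$ is a connected sum of irreducible manifolds, each obtained from $W$ by filling in some complementary regions. Likewise, the two summands defined by a sphere in $W$ depend only on how it partitions the components of $\partial W$. Hence this partition determines the sphere up to $\partial$-equivalence.

When we construct a submanifold in one irreducible summand, we carry it back to $W$ by placing the other summands in its complement. There are finitely many ways to do so up to $\partial$-equivalence, and our algorithms consider all of them.

### 1.3 Classical results and algorithms

**(C1)** A connected subsurface $B$ of the boundary of an irreducible manifold has a *characteristic compression body* $C(B)$, unique up to isotopy. Its positive boundary is $B$, and its negative boundary is incompressible and has no spheres [Bo]. Disjoint subsurfaces have disjoint characteristic compression bodies. These bodies and the irreducible summands can be computed, and one can decide whether a boundary curve bounds a disc [Ma, Chapter 4].

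**(C2)** Let $g:\partial Y\to\partial Y'$ be a homeomorphism, and let $A\subset\partial Y$ be a possibly empty union of incompressible annuli. One can decide whether some homeomorphism $Y\to Y'$ agrees with $g$ outside $A$. This is [Ma, Theorem 6.1.6], applied to each irreducible summand. The boundary pattern is the 1-skeleton of a triangulation of the complement of $A$, with its triangles distinguished by small chiral graphs.

**(C3)** Let $X$ be irreducible with non-empty boundary, and let $p\subset\partial X$ be a multicurve such that $\partial X|p$ is incompressible and has no disc components. A canonical, computable system of annuli and tori disjoint from $p$ cuts $X$ into Seifert pieces, $I$-bundles and simple pieces. Between two simple pieces which are not of the other types, there are finitely many homeomorphisms up to isotopy, and they can be listed [Ba, Section 2].

**(C4)** Suppose that a homeomorphism of $Y$ restricts on $\partial Y$ to a product of Dehn twists about disjoint curves. Then its restriction is also that of a product of twists about disjoint discs and annuli bounded by these curves [Mc].

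**(C5)** Let $K$ be a two-sided Heegaard surface of $W$, possibly with boundary, and suppose that $\partial W$ has no spheres. If $W$ is reducible, some essential sphere meets $K$ in one circle. A compression disc for one of the negative boundaries can be replaced by one with the same boundary which meets $K$ in one circle and misses a complete system of discs of that compression body [CG, Lemma 1.1]. Heegaard surfaces of $S^3$ are determined by their genus [Wa]; together, these facts show that the same holds for closed Heegaard surfaces of a solid torus.

**(C6)** In the mapping class group of a punctured surface, conjugacy is decidable [Ta], and generators of centralisers can be computed [RSY].

## 2 Finiteness of Heegaard surfaces

### 2.1 Rationale

The goal of this section is the following.

**Theorem 2.1.** *Fix a connected $W\subset S^3$, a multicurve $c\subset\partial W$ and an integer $n$. Up to $\partial$-equivalence, only finitely many surfaces with boundary $c$, at most $n$ components and $\chi\ge -n$ are incompressible or Heegaard.*

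For closed two-sided Heegaard surfaces, finiteness theorems of this kind are due to Johannson [Jo], Li [Li] and Lackenby [La]. Since we need surfaces with boundary and one-sided surfaces, we give a proof. It uses the minimax argument of Rubinstein and Stocking [St], phrased in terms of discs in the manner of Bachman [Bac]. It also uses angle structures as in [La], Hatcher's argument on boundary slopes [Ha], and the weak reduction of Casson and Gordon [CG].

A co-oriented surface is *strongly irreducible* if it has compression discs on both sides, and no two discs on opposite sides have disjoint boundaries. A surface in an irreducible manifold is *taut* if it is incompressible or strongly irreducible, and no closed component lies in a ball.

**Proposition 2.2.** *If $W$ is irreducible with non-empty boundary, the conclusion of Theorem 2.1 holds for taut surfaces.*

In this section, "bounded" means bounded in terms of $W$, $c$ and $n$.

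### 2.2 Good position

Let $W$ be irreducible. We consider 2-complexes $P\subset W$ whose *faces* are discs, or $\pi_1$-injective annuli or tori, with boundary in $\partial W\cup\Gamma$. Here $\Gamma$ is a possibly empty union of disjoint properly embedded arcs, or a single essential circle. Thus $W-\Gamma$ is irreducible.

If a surface $H$ is tangent to a face at a saddle, its two *resolutions* are obtained by pushing it slightly off the saddle. A transverse surface is its own resolution. An arc of intersection with a face is *returning* if, together with a segment of $\Gamma$, it cuts off a disc from that face.

**Lemma 2.3.** *A taut surface $H$ can be isotoped, fixing its boundary, so that it is transverse to $P$ except for at most one saddle in a face, and the following hold.*

1. *No resolution meets a face in a circle which is trivial in that face.*
2. *$H\cap(W|P)$ is taut in each component of $W|P$.*
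3. *Some resolution has no returning arcs, or $|H\cap\Gamma|\le2$.*

We then say that $H$ is in *good position*.

*Proof.* Call $|H\cap\Gamma|$ the *weight*. If $H$ is incompressible, minimise first the weight and then the number of circles of $H\cap P$. Innermost disc arguments give (1) and (3). The boundary of a compression disc for $H\cap(W|P)$ would bound a disc in $H$ meeting $P$, and exchanging the two discs would contradict minimality. From now on, $H$ is strongly irreducible.

**Discs.** A *position* is a surface isotopic to $H$ relative to the boundary and transverse to $\Gamma$, up to isotopies keeping it transverse. We consider two kinds of discs for a position $H$.

- A *closed disc* is a compression disc for $H-\Gamma$ in $W-\Gamma$.
- An *edge disc* is bounded by an arc of $H$ and a segment of $\Gamma$, and is otherwise disjoint from both.

A closed disc which is a compression disc for $H$ is *positive* or *negative* according to its side. Every other disc $D$ is *shortening*: it yields a lighter position $H_D$. We either push $H$ across $D$, or replace by $D$ the disc which $\partial D$ bounds in $H$. The replacement is an isotopy because $H$ is taut.

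Two discs are *compatible* if their intersections with $H$ are disjoint, or if they are edge discs whose arcs meet only at endpoints. We make an exception for two edge discs whose segments cover the circle $\Gamma$; this occurs only in weight two. Compatible discs can be given disjoint interiors. Two discs are *joined* if they are the ends of a sequence in which consecutive discs are compatible. We note four facts.

- **(a)** Closed discs on the same side are joined, by surgery along outermost arcs.
- **(b)** A positive disc is never compatible with a negative one.
- **(c)** If a shortening disc $D$ is compatible with a positive or negative disc, that disc survives in $H_D$.
- **(d)** Let $D,D'$ be compatible shortening discs.
  - If they are disjoint, the two shortenings commute or one makes the other superfluous. So $H_D$ and $H_{D'}$ can be shortened to a common position.
  - If they share exactly one endpoint, they cancel, and $H_D=H_{D'}$.
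  - If they share both endpoints, either they are isotopic, or a parallel copy of $D\cup D'$ is a closed disc disjoint from both. We insert this disc between them in any sequence.

**Two discs which are not joined.** A *chain* is a sequence of positions in which the first has a positive disc, the last has a negative disc, and consecutive terms differ by a shortening. A generic isotopy between two such positions provides a chain.

Choose a chain whose weights, listed in decreasing order, are lexicographically least, and let $H$ be a heaviest term. Let $D_0,D_1$ be the discs leading to its two neighbours; at an end of the chain, use the given positive or negative disc.

We claim that $D_0$ and $D_1$ are not joined. Otherwise, take a sequence joining them. Discard everything before its last positive disc, if there is one, and everything after the next negative disc, if there is one. By (b), a shortening disc remains. By (c) and (d), the positions $H_D$ given by the remaining shortening discs can be connected, through positions lighter than $H$, to form a chain with the appropriate parts of the old one. This contradicts minimality.

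**Local discs.** When $H$ is transverse to $P$, call a closed disc *local* if its boundary can be isotoped off $P$ in $H-\Gamma$. Call an edge disc *local* if its arc is a component of the intersection of $H$ with a face.

If a circle of $H\cap P$ is trivial in its face but essential in $H-\Gamma$, an innermost such circle bounds a local disc. We call this a *face disc*; it is compatible with all local discs. If there is no face disc, an innermost returning arc gives a local edge disc. Apart from the exception in weight two, a local edge disc is also compatible with all local discs.

By shrinking $D_i$, we can make it local without changing the position. Connect the two resulting surfaces by an isotopy transverse to $\Gamma$ and generic with respect to the faces. One of two things happens.

*Case 1: at some transverse time, there are no local discs, or they are not all joined.* Then there is no face disc. There is no returning arc either, unless the weight is two and there are no closed local discs. By (a), either there are no closed local discs, or they occur on both sides and no opposite pair is compatible.

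*Case 2: at some saddle, the local discs just before are not joined to those just after.* No closed disc can have boundary disjoint from the singular intersection, since it would be local at both times.

The arcs and circles of the two resolutions can be drawn simultaneously on $H$ with disjoint interiors, along the boundary of a neighbourhood of the singular intersection. Hence neither resolution has a face disc. Nor can both have returning arcs, unless the weight is two.

Finally, no circle of a resolution which passes by the saddle is trivial in $H-\Gamma$. If one were, the local discs of one resolution would all be local for the other.

In both cases, every circle which is trivial in its face is trivial in $H-\Gamma$, and we remove these circles by innermost disc exchanges. Afterwards, the compression discs for $H\cap(W|P)$ are, up to isotopy, the closed discs with boundary disjoint from $P$. This proves (1)–(3). ∎

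### 2.3 Taut surfaces

**Lemma 2.4.** *In any $W\subset S^3$, there are finitely many $\partial$-equivalence classes of unions of incompressible annuli with a given boundary.*

*Proof.* By cutting along one annulus at a time, it suffices to treat a single annulus. By passing to a summand, we may assume that $W$ is irreducible. Let $A\subset\partial W$ be a neighbourhood of the two boundary curves. By [JSh], every such annulus is isotopic to a vertical annulus in the characteristic Seifert pair of $(W,A)$. It therefore projects to an arc with prescribed endpoints in the base orbifold. These arcs fall into finitely many orbits under homeomorphisms of the base fixing its boundary, and those homeomorphisms lift. ∎

**Lemma 2.5.** *Suppose that Proposition 2.2 holds for the components of $W|P$. Consider a family of taut surfaces as in that proposition, in good position. Assume that, once circles are ignored, their intersections with $P$ have finitely many isotopy types, and that the circles have finitely many isotopy types in each face. Then the family is finite up to $\partial$-equivalence.*

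*Proof.* Delete from $H\cap(W|P)$ the annuli bounded by two circles of $H\cap P$, and call the result $H'$. The deleted annuli are $\pi_1$-injective, so compression discs for $H'$ can be made disjoint from them. Hence $H'$ is taut.

No circle of $H\cap P$ bounds a disc, so $H'$ has boundedly many disc components. The bounds on $H$ then bound the number of components of $H'$ and their Euler characteristics. Thus there are finitely many possibilities for $\partial H'$, and by hypothesis finitely many for $H'$.

Add to $H'$ the part of $H$ near the non-circular components of $H\cap P$. Add also a neighbourhood of one circle in each component of $H$ that was deleted entirely. The result $E$ has finitely many possibilities, and the rest of $H$ is a union of incompressible annuli in the complement of $N(E)$. Lemma 2.4 finishes the proof. ∎

*Proof of Proposition 2.2.* We treat successively larger classes of manifolds.

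**Balls.** Suppose that $H$ has a component which is not a disc. Among the boundary curves of such components, an innermost one gives a peripheral compression disc, whose boundary can be made disjoint from any other curve in $H$. This contradicts tautness. So $H$ consists of discs, and is determined by its boundary.

**Compressible boundary.** Take $P$ to be a compression disc for $\partial W$. There are finitely many intersection patterns, so Lemma 2.5 reduces the problem to $W|P$. This settles solid tori, and leaves only the boundary irreducible case.

**Seifert manifolds.** The base is planar, since $W\subset S^3$. If $W$ has several boundary components, let $P$ be a vertical annulus joining two of them. Otherwise, let $\Gamma$ be a singular fibre, and let $P$ be a vertical annulus running from $\partial W$ to $\Gamma$.

Condition (3) bounds the weight, and hence the number of arcs. There are therefore finitely many patterns up to Dehn twists of the annulus. These twists are induced by twisting $W$ along a boundary-parallel torus. We apply Lemma 2.5 and induct on the number of boundary components and singular fibres, ending with a solid torus.

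**Atoroidal manifolds which are not Seifert.** To each boundary component of genus at least two, attach a simple manifold with one further boundary component [My]. The result $W^+$ is simple with non-empty boundary. By geometrisation and [EP, Ko], it decomposes into truncated convex hyperbolic polyhedra with ideal or hyperideal vertices; see [La, Theorem 2.2] and its proof.

Put the frontier of $W$ in normal form, and let $P$ be the part of the 2-skeleton lying in $W$. Its faces are discs, and $W|P$ consists of balls. By the case of balls, a surface in good position is determined by its intersection with $P$.

Take a resolution without returning arcs (if there is none, the weight is bounded and we are done). For each of its pieces $Q$ in a polyhedron, let $a(Q)$ be the sum of the exterior angles at the edges crossed by $\partial Q$, minus $2\pi\chi(Q)$. The interior angles around an edge sum to $2\pi$, so $\sum_Q a(Q)$ differs from $-2\pi\chi(H)$ by a bounded amount.

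Boundedly many pieces meet $\partial W$. Each boundary curve of any other piece is a closed path without backtracking in the dual graph of its polyhedron. An embedded cycle in this graph has exterior angle sum at least $2\pi$, with equality only around an ideal vertex [BB, Theorem 1]. Hence the total boundary length of the pieces is bounded, if we exclude the discs linking an ideal vertex.

Now fix a cusp torus $T$. The linking curves at each of its vertices form a stack, and all but boundedly many of them bound linking discs. Adjacent stacks are matched by a bounded shift, except for boundedly many curves. The shifts form a cocycle on $T$. Extending the stacks infinitely in both directions gives the covering of $T$ defined by this cocycle.

If the cocycle is trivial in cohomology, all but boundedly many layers are closed components of $H$, so the stacks have bounded height. Otherwise the covering consists of boundedly many cylinders with essential cores. In either case, $H$ is the union of a subsurface made of boundedly many pieces and some incompressible annuli. There are finitely many such subsurfaces, and Lemma 2.4 applies.

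**Toroidal manifolds.** We induct on the maximal number of disjoint non-parallel essential tori. Let $P=T$ be an essential torus, splitting $W$ into $W_1$ and $W_2$. A surface in good position has no saddle on $T$, because one of the three curves near the saddle would be trivial. By Lemma 2.5, it suffices to arrange that $H\cap T$ is empty or has one of finitely many slopes.

We first show that, if $H$ meets $T$, we may assume that its slope is that of an incompressible surface $F\subset W_1$ which is boundary incompressible along $T$ and has $\partial F-T=c\cap W_1$.

- If $H$ is incompressible, minimise first $|H\cap T|$ and then $-\chi(H\cap W_1)$, and take $F=H\cap W_1$. This position is good. A boundary compression joining two curves would lower the first quantity. One joining opposite sides of a single curve would lower the second. Any other would give a compression of $F$.
- If $H$ is strongly irreducible, its intersection with one of the two pieces, say $W_1$, is incompressible. Discard its annuli parallel into $T$ to obtain $F$. If $F$ misses $T$, then $H$ can be isotoped off $T$, and this is a good position. Otherwise $F$ is as required, because a two-sided incompressible surface which boundary compresses along a torus has a boundary-parallel annulus component.

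Triangulate $W_1$ with a single vertex on $T$, and normalise $F$ keeping $c\cap W_1$ fixed. Its pieces are normal triangles and quadrilaterals, together with a bounded collection of discs meeting $c$.

Suppose that infinitely many slopes occur. By Dickson's lemma, there are two surfaces $F,F'$ of different slopes, with the same exceptional discs, such that $F'=F+Q$ for a normal surface $Q$ with $\partial Q\subset T$. As $\partial F'\cap T$ has no trivial curves, the three boundaries on $T$ are carried by one orientable train track.

Every arc of $F\cap Q$ has both ends on $T$. The regular exchange turns in opposite directions at its two ends, so they contribute opposite signs to the algebraic intersection number $\partial F\cdot\partial Q$; this is the argument of [Ha] and [JSe]. Thus $\partial F\cdot\partial Q=0$, and $F'$ has the same slope as $F$, a contradiction. ∎

### 2.4 Heegaard surfaces

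The next lemma is the uniqueness of amalgamation [La, Proposition 3.1], in the form we need.

**Lemma 2.6.** *Let $F\subset W$ be a surface, and let $U\subset W|F$ be a union of compression bodies whose negative boundaries are the sides of $F$. Write $U$ as a neighbourhood of these sides together with a system of arcs $\alpha$. Then the surface obtained by tubing $F$ along $\alpha$ depends only on $F$ and $U$, up to isotopy.*

*Similarly, a vertical arc in a compression body is determined by its endpoint on the negative boundary, up to isotopies which slide the other endpoint.*

*Proof.* Any two handle structures differ by handle slides. Each slide follows a path in the negative boundary. This path can be chosen to miss the given endpoint, and to miss the feet of all other arcs on either side of $F$. The slide then induces the required isotopy. ∎

*Proof of Theorem 2.1.* **Incompressible surfaces.** Sphere components have finitely many possibilities by §1.2, and we cut along them. A system of spheres decomposing the manifold into irreducible summands can then be chosen disjoint from the surface. There are finitely many such systems, and Proposition 2.2 applies in each summand.

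**Two-sided Heegaard surfaces.** We induct on $-\chi(K)$. Spheres in $\partial W$ can be capped off, since the position of the resulting balls depends only on the side of $K$ where they lie. If one side of $K$ is incompressible, then $K$ is boundary parallel or is a sphere.

Suppose that $K$ is strongly irreducible. Then $W$ is irreducible by (C5). If $K$ is closed and lies in a ball, then $W=S^3$ and Waldhausen's theorem applies. Otherwise $K$ is taut.

In the remaining case, compress $K$ along disjoint discs on opposite sides. We obtain a surface $F$ and two dual arcs $\alpha$ with the following property.

> $(*)$ The surface $K$ is $F$ tubed along $\alpha$, and the frontier of $N(F\cup\alpha)$ consists of a Heegaard surface $K_j$ for each component of $W|F$.

Moreover, $\chi(K_j)>\chi(K)$ for every $j$.

Suppose that $F$ has a compression disc $\Delta$. By (C5) and Lemma 2.6, we can choose $\Delta$ and $\alpha$ again so that they are disjoint, with $\Delta$ meeting the relevant $K_j$ in one circle. Here boundary spheres are capped off to apply (C5), and then joined on by arcs missing $\Delta$.

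Compress $F$ along $\Delta$, and add the dual arc to $\alpha$. The complement of $N(F\cup\alpha)$ is thereby cut along a disc, so $(*)$ and the inequalities persist. After boundedly many steps, $F$ is incompressible.

There are finitely many possibilities for $F$ by the first part of the proof. For each of them, there are finitely many for the $K_j$ by induction. These data determine $K$ by Lemma 2.6.

**One-sided Heegaard surfaces.** If $K$ is incompressible, we are done. Otherwise, a single compression gives $(*)$. We continue as above, and apply the two-sided case to the $K_j$, which satisfy $\chi(K_j)\ge2\chi(K)$. ∎

## 3 Simplifying configurations

### 3.1 Configurations and moves

We simplify a surface by gradually making parts of it rigid.

A *configuration* is a pair $(R,S)$. Here $R\subset S^3$ is a possibly empty compact 3-manifold with a *marking*, that is, a homeomorphism from a triangulated model. The surface $S$ is orientable and properly embedded in $M=\overline{S^3-R}$, and its components and sides may carry labels. We write $Y=M|S$; compressibility of a side always refers to $Y$.

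An *equivalence* is a homeomorphism of $S^3$ respecting the markings, the surfaces and the labels. Two closed surfaces $S,S'$ are isotopic exactly when $(\emptyset,S)$ and $(\emptyset,S')$ are equivalent.

A component $K$ of genus $g$ with $b$ boundary curves has *complexity* $c(K)=3g+b$. Compressing $K$, or cutting it along an essential non-peripheral curve, produces components of smaller complexity. The complexity of a configuration is the list of these numbers in decreasing order, and such lists are well ordered lexicographically. A configuration is *terminal* if $S$ consists of spheres, discs and annuli.

A *move* computes from a configuration a finite non-empty list of *children* of smaller complexity, each with a finite *record*. We require equivalent configurations to have the same children up to equivalence, with the same records. To ensure this, whenever a move involves finitely many choices, we take all of them.

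The record contains the name of the move, the parent's model with the curves $\partial S$, the topological types and labels of its components, and the combinatorial data of the construction. Sides used by the construction receive labels.

A move is *exact* if a child and its record determine the parent up to equivalence. It is *finite* if they determine the parent up to finitely many possibilities.

### 3.2 Terminal configurations

**Proposition 3.1.** *Equivalence of terminal configurations is decidable.*

*Proof.* Fix one of the finitely many admissible bijections between the sides of $S$ and of $S'$. It determines a homeomorphism $R\cup S\to R'\cup S'$ up to isotopy and Dehn twists in the annuli. Choose one, and let $g:\partial Y\to\partial Y'$ be the induced map.

Let $a_{2i-1},a_{2i}\subset\partial Y$ be the two copies of the core of the $i$-th annulus, for $1\le i\le k$. Set
$$L=\Big\{m\in\mathbb Z^{2k}: g\circ\textstyle\prod_j\tau_{a_j}^{m_j}\text{ extends to a homeomorphism }Y\to Y'\Big\}.$$
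We must decide whether some $m\in L$ satisfies $m_{2i-1}+m_{2i}=0$ for all $i$.

The set $L$ is empty or a coset of the group $\Lambda$ of twist vectors which extend over $Y$. By (C4), $\Lambda$ is generated by those vectors $e_j$ and $e_j-e_l$ which it contains. These can be found by (C2).

To decide whether $L$ is empty, we may set $m_j=0$ whenever $a_j$ bounds a disc. The other annuli are incompressible, so (C2) applies again. If $L$ is non-empty, we find an element by search. What remains is a system of linear equations over $\mathbb Z$. ∎

### 3.3 Freezing

To *freeze* a curve in $S$, we add its regular neighbourhood to $R$. We mark this neighbourhood by a standard solid torus containing a standard annulus, which represents the part of $S$ swallowed. There are finitely many such markings up to isotopies preserving $S$, and the parent is recovered by forgetting the new rigid piece. In the same way, we can freeze an annulus whose boundary lies on $S$.

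If $K$ is a pair of pants, we can freeze a smaller copy of $K$, leaving three annuli. There are again finitely many markings, since the boundary curves of the copy are free to rotate. This is an exact move.

A non-empty family of essential non-peripheral curves in $K$ is *canonical* if it is defined in a way respected by equivalences, and we can compute finitely many members representing all of them up to self-equivalence. Freezing canonical curves is an exact move. For example, if $K$ is a torus, the two curves which are null-homologous in one component of $S^3-K$ are canonical.

**Models.** We will obtain canonical curves as follows. Suppose that an auxiliary object is attached to $K$, with these properties:

- equivalences induce isomorphisms of objects, and isomorphisms induce homeomorphisms between the corresponding surfaces $K$;
- the isomorphisms between two objects are finite in number up to self-equivalences, and can be listed.

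Fix an enumeration of all such objects, each with a chosen curve. Take the first object isomorphic to ours. The images of its curve under all isomorphisms form a canonical family. The same method produces canonical pants decompositions.

### 3.4 An incompressible side

**Proposition 3.2.** *Let $K$ be a component of maximal complexity, with $c(K)\ge4$ and an incompressible side $F$. We can algorithmically find one of the following.*

1. *An exact move, which only freezes curves or annuli and deletes components.*
2. *A canonical twisted $I$-bundle $Z\subset Y$ whose horizontal boundary is $F$ minus a collar of $\partial F$.*

*Proof.* Take the irreducible summand of $Y$ containing $F$. Remove from it the characteristic compression bodies $C(B)$, where $B$ ranges over the sides of $S$ and the components of $\partial R|\partial S$ in that summand. Let $X$ be the remaining component adjacent to $F$, and let $p\subset\partial X$ be the copies of the curves of $\partial S$.

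The surface $\partial X|p$ is incompressible. It has no disc components, since otherwise $X$ would be a ball with two discs as boundary. So (C3) applies.

If a JSJ annulus meets $F$ in a non-peripheral curve, such curves are canonical. Otherwise $F$, minus a collar, lies in a single piece. Since $\chi(F)<0$, this piece is an $I$-bundle or a simple piece with finite mapping class group. In the latter case, we use the piece as the auxiliary object of §3.3. A twisted $I$-bundle gives conclusion (2).

We are left with a product $Z$, whose other end $F_1$ is an essential subsurface of some $\partial_-C(B)$. There are three cases.

**The surface $B$ lies in $\partial R$.** Use the pair $(C(B),F_1)$ as auxiliary object, with isomorphisms required to respect the marking on $B$. A homeomorphism of compression bodies is determined up to isotopy by its restriction to the positive boundary. Whether it exists can be tested on complete systems of discs. The product $Z$ identifies $F_1$ with $F$, so we get canonical curves.

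In the other two cases, $B$ is a side of a component $K'$. We have $c(K)=c(F_1)\le c(K')$, and equality holds by maximality. Hence $B$ is incompressible, and $F_1$ is $B$ minus a collar.

**The components $K$ and $K'$ are different.** If $K$ has boundary, freeze the vertical boundary of $Z$ and delete the end of $Z$ lying in $K$. It is recovered as a parallel copy of the other end.

If $K$ is closed, delete it, and record which summands of $Y$ lay between $K$ and $K'$. By §1.2, these data recover $K$. Both moves are exact.

**The surface $B$ is the other side of $K$.** Then $K$ has boundary, since closed surfaces separate $S^3$. The product $Z$ closes up to a surface bundle $N\subset S^3$. Its fibre $K_1$ is $K$ minus a collar; let $\varphi$ be the monodromy. We use $(K_1,\varphi)$ as auxiliary object, with conjugacies as isomorphisms and with isotopies free to move the boundary.

By (C6), we can find one conjugacy for each realisable bijection of boundary curves. It thus suffices to prove the following: a mapping class $f$ which commutes with $\varphi$ and preserves each boundary curve is induced by a self-equivalence.

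The class $f$ extends to a homeomorphism of $(N,K_1)$. On each boundary torus, this extension is a power of the twist about the slope of $\partial K_1$. If some power were non-trivial, (C4) would give an annulus joining these slopes on two different tori. It would lift to $K_1\times\mathbb R$, making two distinct boundary curves of $K_1$ homotopic. This is impossible because $\chi(K_1)<0$.

So the extension can be adjusted, preserving $K_1$, to be the identity on $\partial N$. We extend it by the identity outside $N$. ∎

### 3.5 Envelopes

Suppose that both sides of $K$ are compressible. The *envelope* $W$ of $K$ is the union of $N(K)$ and the characteristic compression bodies of its sides. If one of these is a handlebody filling its summand of $Y$, we remove from it a ball containing the other summands, if there are any. Then $K$ is a Heegaard surface of $W$.

Suppose instead that one side is compressible, and the other bounds a twisted $I$-bundle $Z$ as in Proposition 3.2. We first freeze the vertical boundary of $Z$, and rename as $K$ the component which now bounds $Z$. The envelope is the union of $Z$, $N(K)$ and the characteristic compression body of the other side. The zero section of $Z$ is a one-sided Heegaard surface of $W$, and $K$ is the frontier of its neighbourhood.

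In both situations, the *envelope move* replaces $K$ by the frontier of $W$ in $M$. This lowers the complexity.

**Proposition 3.3.** *The envelope move is finite. So is the deletion of a component whose two sides are incompressible.*

*Proof.* The missing Heegaard or incompressible surface lies in a component of the child's manifold $Y$, and its boundary and topological type are recorded. Theorem 2.1 leaves finitely many possibilities up to $\partial$-equivalence. A $\partial$-equivalence extends by the identity to an equivalence of configurations. ∎

A variant of this move is exact.

**Proposition 3.4.** *Suppose that $\chi(K)<0$ and that one side of $K$ has a peripheral compression disc $D$. Suppose that the other side is compressible, or bounds a twisted $I$-bundle as above. Define $W$ as before, but use only $N(D)$ on the first side. Then replacing $K$ by the frontier of $W$ is an exact move.*

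*Proof.* Let $a$ be the boundary curve parallel to $\partial D$. On the first side, the frontier consists of a disc $\delta$ and a copy $K'$ of $K$ with $a$ capped off. The manifold $N(K)\cup N(D)$ is a product $K'\times I$, in which $\delta$ lies on the end opposite to $K'$.

If the other side is compressible, it follows that $W$ is a compression body with positive boundary $K'$. The curve $a$ bounds a disc, containing $\delta$, in its negative boundary. The surface $K$ is obtained from a parallel copy of $K'$ by running a tube along a vertical arc to $a$. By Lemma 2.6, the child determines $K$.

In the twisted case, $W$ is an $I$-bundle over the base of $Z$ with one boundary curve capped off. Its zero section is unique up to isotopy, and has a product as complement. The zero section of $Z$ is obtained from it by running a tube along a vertical arc to a prescribed circle around $\delta$. Lemma 2.6 applies again. ∎

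## 4 The classification algorithm

### 4.1 Arbitrary surfaces

*Proof of Theorem 1.2.* Given a non-terminal configuration, we apply the following rule to each component $K$ of maximal complexity, and collect all the children.

- If $K$ is a torus or a pair of pants, freeze as in §3.3.
- Otherwise, if both sides of $K$ are compressible, apply the envelope move.
- Otherwise, apply Proposition 3.2 to each incompressible side. If it gives an exact move, perform that move. If it gives a twisted $I$-bundle, apply the envelope move when the other side is compressible, and delete $K$ when it is not.

All these moves are finite.

Define a relation $\approx$ by induction on complexity. For terminal configurations, it is equivalence. Two non-terminal configurations are related if every child of either is related to a child of the other with the same record.

By induction and Proposition 3.1, $\approx$ is a decidable equivalence relation, and equivalent configurations are related.

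Each $\approx$-class contains finitely many equivalence classes. Indeed, fix a configuration and one of its children. Any related configuration has a child with the same record which is related to this one. By induction, there are finitely many such children up to equivalence, and each has finitely many parents with that record.

Finally, fix an enumeration $S_1,S_2,\dots$ of all simplicial closed surfaces in subdivisions of $S^3$. The invariant of $S$ is the least $i$ such that $(\emptyset,S)\approx(\emptyset,S_i)$. ∎

*Proof of Corollary 1.3.* Fix one representative of each of the finitely many isotopy classes having the same invariant as $S_0$. Given $S$, compute its invariant, and answer no if it differs from that of $S_0$. Otherwise, search through PL homeomorphisms of $S^3$ until one carries $S$ to a representative. The search terminates, and the representative found gives the answer. ∎

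### 4.2 Small components

Call a configuration *small* if every component of $S$ has Euler characteristic at least $-3$.

We will use the following fact. Suppose that a compression body is obtained from its negative boundary by attaching a single 1-handle, and that this boundary has no spheres. Then the co-core is its only non-separating compression disc if the negative boundary is connected, and its only compression disc otherwise. This is proved by outermost arc surgery in [Ba, Section 4].

**Proposition 4.1.** *Equivalence of small configurations is decidable.*

*Proof.* We describe an exact move on non-terminal small configurations, whose children are small. Two such configurations are then equivalent if and only if they have equivalent children with the same record. The result follows by induction from Proposition 3.1.

Let $K$ be a component of maximal complexity. Tori and pairs of pants are handled in §3.3, so assume that $c(K)\ge4$.

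**Some side is incompressible.** Apply Proposition 3.2. If it returns a twisted $I$-bundle, then $\chi(K)$ is even, so the base has Euler characteristic $-1$.

The base is therefore a twice-punctured projective plane or a once-punctured Klein bottle. The first contains exactly two one-sided curves up to isotopy. The second contains exactly one two-sided non-separating curve. The $I$-bundle structure is unique up to isotopy, so the preimages of these curves in $K$ are canonical.

**Both sides are compressible, and there is a peripheral disc.** Apply Proposition 3.4. Every new component has Euler characteristic larger than $\chi(K)$.

**Both sides are compressible, and there is no peripheral disc.** Suppose that the characteristic compression body $C$ of one side has $\partial_-C\ne\emptyset$, and let $h\ge1$ be its number of 1-handles. Since $\partial_-C$ contains neither spheres nor discs,
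$$-3+2h\le\chi(K)+2h=\chi(\partial_-C)\le0.$$
Hence $h=1$, and the boundary of the co-core is a canonical curve.

Otherwise, both compression bodies are handlebodies, and $K$ is closed of genus two. Its envelope is $S^3$ with at most one ball removed on each side of $K$. By Waldhausen's theorem, the envelope move is exact. ∎

### 4.3 Higher genus

*Proof of Theorem 1.1.* The three conditions are decidable and invariant under isotopy, so we may assume that $S'$ satisfies the same one as $S$. In each case, we reduce to Proposition 4.1 by exact moves.

**Condition (1).** The configuration $(\emptyset,S)$ is already small.

**Condition (2).** We may assume that $S$ has genus at least three. Apply (C3) to $X$, with $p=\emptyset$. Freeze the boundary curves of the JSJ annuli. Freeze also canonical pants decompositions of the subsurfaces of negative Euler characteristic which lie in simple pieces, obtained as in §3.3.

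The remaining components are annuli, pairs of pants, and components of horizontal boundaries of $I$-bundles. By hypothesis, the children are small.

**Condition (3).** Suppose first that $S$ bounds a boundary irreducible region. Since $\chi(S)=-4$, a component of a horizontal boundary with Euler characteristic below $-3$ would have to be the entire horizontal boundary of a twisted $I$-bundle over a surface with $\chi=-2$. This is excluded, so condition (2) holds.

We may therefore assume that both sides are compressible. Each characteristic compression body is then a handlebody, or has one or two 1-handles. If it has two, its negative boundary consists of tori.

*Some side has exactly one 1-handle.* Freeze the boundary of its co-core, which is canonical. If this curve separates $S$, the children are small.

Otherwise, we obtain a configuration in which a single component $K$ has $\chi(K)=-4$, all other components are annuli, and one side of $K$ has a peripheral compression disc. While this situation persists, we proceed as follows.

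- If the other side is compressible, apply Proposition 3.4. The children are small.
- If it is incompressible, apply Proposition 3.2. If this gives a twisted $I$-bundle, apply Proposition 3.4; the children are again small.
- Otherwise, Proposition 3.2 gives canonical curves. Indeed, $K$ has a compressible side and is the only component of negative Euler characteristic, so it cannot be parallel to another component or to itself. Freezing a separating curve gives a small configuration. Freezing a non-separating curve gives the same situation with smaller complexity.

*Neither side has exactly one 1-handle.* The envelope $W$ is then $S^3$, or the complement of some disjoint non-trivial knot exteriors. We claim that the envelope move is exact.

Every irreducible summand of $W$ is the complement of some of these knot exteriors. Its boundary must be compressible, since $S^3$ contains no incompressible torus. So every summand is a solid torus.

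By (C5), the Heegaard surface $S$ is a connected sum of boundary-parallel tori in these summands and of standard tori. It is thus determined, up to $\partial$-equivalence, by its genus and by the side on which each component of $\partial W$ lies. We record these data. The child is a union of tori, and hence is small. ∎
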